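\documentclass[twoside,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Lemma}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathbf e}
\newcommand{\HH}{\mathbf H}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\pr}{\operatorname{pr}}

\title[Translators asymptotic to two half-hyperplanes]{Translating solitons
asymptotic to two half-hyperplanes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A hypersurface of $\R^{n+1}$ is a translating soliton when its mean curvature
vector is $\ee_{n+1}^\perp$. Gama and Mart\'in proved that a translating
soliton which is $C^1$-asymptotic to two half-hyperplanes outside a
non-vertical cylinder is a vertical hyperplane or a tilted grim reaper
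cylinder. For vertical cylinders they showed that only hyperplanes occur if
$n<7$, and Gama later removed this restriction. We give a short proof of these
results in every dimension. It uses no geometric measure theory and takes no
limits of hypersurfaces. Its tools are the second derivative test and Harnack's
inequality for linear equations.
\end{abstract}

\maketitle

\section{Introduction}

A family of hypersurfaces in $\R^{n+1}$ moves by mean curvature flow when its
normal velocity is the mean curvature vector $\HH$. The solutions that move by
translation are basic models for Type II singularities. Once the velocity is
normalized to be $\ee_{n+1}$, they are given by the hypersurfaces with
\[
\HH=\ee_{n+1}^{\perp},
\]
which are called \emph{translating solitons}, or \emph{translators}. Every
hyperplane parallel to $\ee_{n+1}$ is one. So is, for each
$\theta\in[0,\pi/2)$, the graph
\begin{equation}\label{grim}
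x_{n+1}=x_n\tan\theta-\sec^2\theta\,\log\cos(x_1\cos\theta),
\qquad |x_1|<\frac{\pi}{2\cos\theta}.
\end{equation}
Its images under the rigid motions that preserve the velocity are the
\emph{tilted grim reaper cylinders} of angle $\theta$.

These examples can be recognized by their behaviour at infinity. F.~Mart\'in,
J.~P\'erez-Garc\'ia, A.~Savas-Halilaj and K.~Smoczyk \cite{MPSS} showed this in
$\R^3$, for surfaces of locally bounded genus that are asymptotic to two
half-planes outside a horizontal cylinder. E.~S.~Gama and F.~Mart\'in \cite{GM}
then obtained the following theorem, with the restriction $n<7$ in its second
part. The restriction was removed by Gama \cite{G}.

\begin{Theorem}\label{main}
Let $M\subset\R^{n+1}$, $n\ge2$, be a complete, connected, properly embedded
translator which is $C^1$-asymptotic to two half-hyperplanes outside a solid
cylinder $\mathcal C$. If $\mathcal C$ is not vertical, then $M$ is a
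hyperplane parallel to $\ee_{n+1}$ or a tilted grim reaper cylinder. If
$\mathcal C$ is vertical, then $M$ is a hyperplane parallel to $\ee_{n+1}$.
\end{Theorem}

As is observed in \cite{GM}, the $\Delta$-wings of \cite{HIMW} show that the
cylinder is needed, and X.~H.~Nguyen's examples \cite{Ng} show that the number
of half-hyperplanes matters.

The difficulty is that $M\cap\mathcal C$ is not compact and comes with no
bounds on area or curvature, so a barrier may touch it at infinity. The proofs
in \cite{GM,G} pass to varifold limits at such contacts. They rely on White's
area blow-up theorem, the regularity theories of Allard, Schoen--Simon and
Wickramasekera, and maximum principles for varifolds. In the non-vertical case
the proof goes on to show that $M$ is a graph, improves the asymptotics to
$C^2$, estimates quotients of Jacobi fields, and ends with an earlier
classification theorem.

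More elementary methods have given related results. F.~Chini and
N.~M.~M\o ller \cite{CM} used the Omori--Yau principle to classify the
projected convex hulls of translators. D.~Impera, M\o ller and M.~Rimoldi
\cite{IMR} characterized the grim reaper cylinder among surfaces of finite
entropy that are bounded below and lie in a slab of width $\pi$. M\o ller,
Savas-Halilaj and Smoczyk \cite{MSS} proved rigidity in such a slab in every
dimension, provided that a certain function attains a local minimum. Our
Lemmas \ref{wings} and \ref{slab} use test functions of the same kind as these
papers, and our treatment of vertical cylinders is close in spirit to
\cite{CM}.

The main step of the present proof is to compare $M$ with its own translates
without ever reaching a contact. As long as the distance from the lower part of
$M$ to a translate is positive, it can be measured on the wings, where both
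hypersurfaces are graphs. There Harnack's inequality bounds it from below. The
distance therefore cannot decrease continuously to zero, and this forces $M$ to
be a product of a curve with $\R^{n-1}$. The grim reaper enters only at the
end, as the solution of an ordinary differential equation.

This is a form of the sliding method of H.~Berestycki and L.~Nirenberg
\cite{BN}. The idea of sliding in a whole half-space of directions to obtain
one-dimensional symmetry is taken from the proof of Gibbons' conjecture by
Berestycki, F.~Hamel and R.~Monneau \cite{BHM}. Translates of $M$ also serve as
barriers in \cite{GM,G}. Our Distance Lemma is a version with boundary of the
avoidance principle for mean curvature flow (see \cite[Theorem 2.2.1]{Ma}), and
is analogous to the maximum principles at infinity for minimal surfaces
\cite{MR}. Its proof is a second variation argument in the manner of
T.~Frankel \cite{Fr}.

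Section \ref{back} fixes the notation and states Harnack's inequality, the only
result that we quote. Section \ref{sec:dist} contains the Distance Lemma and
locates the wings. Theorem \ref{main} is proved in Section \ref{sec:proof}.

\section{Background}\label{back}

\subsection{Translating Solitons}
We write $v=\ee_{n+1}$. All distances are Euclidean. A \emph{solid cylinder} is
a set
\[
\mathcal C=\{x^2+y^2\le r^2\},
\]
where $(x,y,z)\in\R\times\R\times\R^{n-1}$ are orthonormal coordinates on
$\R^{n+1}$. After a rotation of the $(x,y)$-plane we may assume that
\[
\langle v,\partial_x\rangle=0,\qquad
a:=\langle v,\partial_y\rangle=\cos\theta,\qquad\theta\in[0,\pi/2].
\]
Up to a rigid motion preserving $v$, we then have $x=x_1$ and
$y=x_{n+1}\cos\theta-x_n\sin\theta$. The cylinder is \emph{vertical} if $a=0$.
We put $\pr(x,y,z)=(x,y)$. For a half-hyperplane $\mathcal H$, let
$\mathcal H(\delta)$ be the set of its points at distance greater than $\delta$
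from $\partial\mathcal H$.

\begin{Definition}\label{def}
A hypersurface $M$ is $C^1$-asymptotic to the half-hyperplanes $\mathcal H_1$,
$\mathcal H_2$ outside $\mathcal C$ if $\partial\mathcal H_j\subset\mathcal C$
for $j=1,2$, and $M\setminus\mathcal C$ has two components, the \emph{wings},
with the following property. The $j$-th wing is the normal graph of a bounded
$C^1$ function $\varphi_j$ on a domain of $\mathcal H_j$ that contains
$\mathcal H_j(\delta)$ for large $\delta$, and
\[
\lim_{\delta\to\infty}\ \sup_{\mathcal H_j(\delta)}
\big(|\varphi_j|+|D\varphi_j|\big)=0 .
\]
\end{Definition}

\begin{Remark}
This is the notion used in \cite{GM,G}. The boundedness of $\varphi_j$ near
$\partial\mathcal H_j$ is tacit there. It is used, for example, in the proof of
\cite[Theorem 4.2]{GM} to translate $M$ off a slab. We need it only when
$\mathcal C$ is vertical.
\end{Remark}

From now on $M$ is as in Theorem \ref{main}. The functions $x$ and $y$ are
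bounded, hence constant, on the affine subspace $\partial\mathcal H_j$. Thus
$\mathcal H_j=\ell_j\times\R^{n-1}$ for a ray $\ell_j$ in the $(x,y)$-plane.

Let $\nabla$ and $\Delta$ be the gradient and the Laplacian of $M$, and set
\[
Lu=\Delta u+\langle v,\nabla u\rangle .
\]
This operator obeys the chain rule $L(g(u))=g'(u)Lu+g''(u)|\nabla u|^2$. For a
constant vector $e$ we have
$L\langle p,e\rangle=\langle v^\perp,e\rangle+\langle v,e^\top\rangle
=\langle v,e\rangle$. Therefore, if $\nu$ is a unit normal,
\begin{equation}\label{basic}
Lx=0,\qquad Ly=a,\qquad
|\nabla x|^2+|\nabla y|^2=2-|\pr\nu|^2\ge1 .
\end{equation}
Likewise $L|p|^2=2n+2\langle v,p\rangle$, so the proper function
$\rho=\sqrt{1+|p|^2}$ satisfies
\begin{equation}\label{rho}
|\nabla\rho|\le1,\qquad L\rho\le n+1 .
\end{equation}

\subsection{Maximum Principle}
We need only the simplest case of the Omori--Yau principle (see \cite{Om}, and
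\cite{Xin,CM} for translators).

\begin{Lemma}\label{wmp}
Let $U\subset M$ be open and non-empty. If $u\in C^2(M)$ is bounded above on
$U$ and $\inf_U Lu>0$, then $\partial U\neq\varnothing$ and
$\sup_Uu=\sup_{\partial U}u$.
\end{Lemma}

\begin{proof}
For $\epsilon>0$ the function $u-\epsilon\rho$ attains its maximum on
$\overline U$. If $\epsilon$ is small, then $L(u-\epsilon\rho)>0$ in $U$ by
\eqref{rho}, so the maximum lies on $\partial U$. Hence
$u-\epsilon\rho\le\sup_{\partial U}u$ in $U$. Let $\epsilon\to0$.
\end{proof}

\subsection{Harnack's Inequality}
Write $X=(y,z)\in\R^n$. Since $v\perp\partial_x$, we can regard $v$ as a vector
of this $\R^n$. For a constant $b$, the graph $x=\pm(b-f(X))$ is a translator
exactly when
\[
\Div\Phi(Df)+\langle v,\Phi(Df)\rangle=0,\qquad
\Phi(\eta)=\frac{\eta}{\sqrt{1+|\eta|^2}} .
\]
Let $f$ and $\tilde f$ be two solutions with $|Df|,|D\tilde f|\le1$. Put
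$A=\int_0^1D\Phi\big(sDf+(1-s)D\tilde f\big)\,ds$ and $B=Av$. Then $A$ is
symmetric, and $w=f-\tilde f$ solves a linear equation
\begin{equation}\label{linear}
\Div(A\,Dw)+\langle B,Dw\rangle=0,\qquad 2^{-3/2}I\le A\le I,\quad |B|\le1 .
\end{equation}

\begin{Theorem}[Moser; see {\cite[Theorem 8.20]{GT}}]
If $w\ge0$ solves an equation of the form \eqref{linear} in a unit ball of
$\R^n$, then $\sup w\le C(n)\inf w$ on the concentric ball of radius $1/8$.
\end{Theorem}

Chaining balls along a segment, we see that a solution $w\ge0$ of
\eqref{linear} in a half-space $\{y>R-1\}$ satisfies
\begin{equation}\label{harnack}
w(X')\le C(n,\Lambda)\,w(X)\quad\text{if } X,X'\in\{y\ge R\}
\text{ and } |X-X'|\le\Lambda .
\end{equation}

\section{The Distance Lemma}\label{sec:dist}

In this section $a>0$. The first lemma lets us control the part of $M$ inside
the cylinder while knowing nothing about its geometry.

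\begin{Lemma}[Distance Lemma]\label{distance}
Suppose that $\Sigma=M\cap\{y\le R\}$ is not empty, and let $N$ be a translate
of $M$ with $d:=\dist(\Sigma,N)>0$. Then
\[
\dist\big(M\cap\{y=R\},N\big)=d .
\]
\end{Lemma}

\begin{proof}
For $0<\epsilon<1$ let $\psi=\epsilon(R-y)+\epsilon^2\rho$. By \eqref{basic}
and \eqref{rho}, on $\Sigma$ we have
\[
\psi\ge\epsilon^2\rho,\qquad|\nabla\psi|\le2\epsilon,\qquad
L\psi\le-a\epsilon+(n+1)\epsilon^2 .
\]
The function $F(p,q)=\frac12|p-q|^2+\psi(p)$ is positive and proper on
$\Sigma\times N$, so it attains its minimum at some pair $(p,q)$. As
$\epsilon\to0$ we have $\min F\to d^2/2$, and hence $|p-q|\to d$. It is
therefore enough to show that $y(p)=R$ when $\epsilon$ is small.

Suppose that $y(p)<R$. Then the first derivatives of $F$ vanish, which means
that $p-q$ is normal to $T_qN$ and that its projection to $T_pM$ is
$-\nabla\psi$. So the angle $\gamma\in[0,\pi/2]$ between these two hyperplanes
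satisfies $\sin\gamma=|\nabla\psi|/|p-q|\le2\epsilon/d$. Moreover, the
translator equation gives
\[
\langle p-q,\HH_M(p)\rangle=\langle p-q+\nabla\psi,v\rangle,\qquad
\langle p-q,\HH_N(q)\rangle=\langle p-q,v\rangle .
\]
Choose orthonormal bases $\{E_i\}$ of $T_pM$ and $\{E_i'\}$ of $T_qN$ with
$E_i=E_i'$ for $i<n$ and $\langle E_n,E_n'\rangle=\cos\gamma$. For each $i$,
move $p$ and $q$ simultaneously along the geodesics with initial velocities
$E_i$ and $E_i'$. Adding the $n$ second derivatives of $F$, we obtain
\begin{align*}
0&\le\sum_{i=1}^n|E_i-E_i'|^2+\langle p-q,\HH_M(p)-\HH_N(q)\rangle+\Delta\psi\\
&=2(1-\cos\gamma)+L\psi\\
&\le 8\epsilon^2/d^2+(n+1)\epsilon^2-a\epsilon ,
\end{align*}
where we used $1-\cos\gamma\le\sin^2\gamma$. This is false for small
$\epsilon$.
\end{proof}

Next we find the position of the wings. We call a ray \emph{upward} if its
direction is $\partial_y$.

\begin{Lemma}\label{wings}
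Either $M$ is a hyperplane $\{x=\mathrm{const}\}$, or $\ell_1$ and $\ell_2$ are
upward rays on two different lines.
\end{Lemma}

\begin{proof}
We first prove the following statement, for any constants $c$ and $C$.
\begin{itemize}
\item[$(*)$] Let $U$ be $M\cap\{x>c\}$ or $M\cap\{x<c\}$. If $y\le C(1+|x|)$ on
$U$, then $U$ is empty.
\end{itemize}
By symmetry we may take $U=M\cap\{x>c\}$. The function $\phi=y-ax^2/4$ has
$L\phi\ge a/2$. For every $\epsilon>0$, both $\phi$ and $x+\epsilon\phi$ are
bounded above on $U$. If $U$ were not empty, Lemma \ref{wmp} would give
$x+\epsilon\phi\le c+\epsilon\sup_U\phi$ on $U$. Letting $\epsilon\to0$ would
give $x\le c$ on $U$, which is absurd. This proves $(*)$.

The set $\pr(M)$ is covered by finitely many strips: one containing
$\pr(\mathcal C)$ and, for each $j$, one parallel and one perpendicular to
$\ell_j$. For large $c$, the strips parallel to $\partial_y$ miss $\{|x|>c\}$,
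and on the others $y\le C(1+|x|)$. By $(*)$, the function $x$ is bounded on
$M$. Hence each $\ell_j$ lies on a line $\{x=c_j\}$.

Now let $c$ be any number with $c>c_j$ for every upward ray $\ell_j$. Then $y$
is bounded above on $M\cap\{x>c\}$, so $x\le c$ on $M$ by $(*)$. In the same
way, $x\ge c$ on $M$ whenever $c<c_j$ for every upward ray $\ell_j$. Thus $x$
is constant on $M$, unless both rays are upward and $c_1\ne c_2$. If $x$ is
constant, then $M$ is open and closed in a hyperplane, and so equals it.
\end{proof}

\section{The proof of the main theorem}\label{sec:proof}

\subsection{The case $\theta\in[0,\pi/2)$}
The first part of Theorem \ref{main} is contained in the following statement.

\begin{Theorem}\label{nonvertical}
If $\mathcal C$ is not vertical, then $M$ is either a hyperplane parallel to
$\ee_{n+1}$ or a tilted grim reaper cylinder of angle $\theta$.
\end{Theorem}

The proof takes two lemmas. By Lemma \ref{wings} we may assume that the rays
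are upward and lie on different lines. Then $x$ is bounded and $y$ is bounded
below on $M$. We move the origin so that the two lines are $\{x=\pm b\}$, with
$b>0$, and so that $y\ge1$ on $M$. The first lemma keeps $M$ away from the
hyperplanes $\{x=\pm b\}$, uniformly in $z$.

\begin{Lemma}\label{slab}
We have $x^2+e^{-2y}\le b^2$ on $M$.
\end{Lemma}

\begin{proof}
Let $u=x^2+e^{-2y}$. Using \eqref{basic}, $4e^{-2y}\le2$ and $a\le1$, we get
\[
Lu=2|\nabla x|^2+4e^{-2y}|\nabla y|^2-2ae^{-2y}\ge2e^{-2y}.
\]
The function $u$ is bounded, and it tends to $b^2$ uniformly as $y\to\infty$.
So for $c>b^2$ the function $y$ is bounded on $U=\{u>c\}$. Since $u=c$ on
$\partial U$, Lemma \ref{wmp} shows that $U$ is empty.
\end{proof}

Fix any $R>1$ so large that $M\cap\{y>R-1\}$ consists of two graphs
\[
x=\pm\big(b-f_\pm(X)\big),\qquad X\in P:=\{y>R-1\}\subset\R^n,
\]
with $|f_\pm|\le b/2$ and $|Df_\pm|\le1$. Put $\Sigma=M\cap\{y\le R\}$ and
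$\kappa=e^{-2R}/(2b)$. By Lemma \ref{slab} and the uniform decay of $f_\pm$,
there is $T>R$ such that
\begin{equation}\label{kappa}
b-|x|\ge\kappa\ \text{ on }\Sigma,\qquad
b-|x|\le\kappa/2\ \text{ on }M\cap\{y\ge T\}.
\end{equation}
For $\xi=(t,\zeta)\in\R\times\R^{n-1}$ with $t>0$, define
\[
M_\xi=M-(0,t,\zeta),\qquad d(\xi)=\dist(\Sigma,M_\xi).
\]
The function $d$ is $1$-Lipschitz, and $M_\xi\cap\{y>R-1\}$ consists of the two
graphs $x=\pm(b-f_\pm(X+\xi))$, $X\in P$. The half-space $\{t>0\}$ is the
increasing union of the convex sets
\[
Q_k=\{\xi\;:\;t>T/k,\ |\xi|<k\},\qquad k=1,2,\dots
\]
The second lemma says that $d$ takes no small positive values on $Q_k$.

\begin{Lemma}\label{gap}
For each $k$ there is $\delta_k>0$ such that every $\xi\in Q_k$ has either
$d(\xi)=0$ or $d(\xi)\ge\delta_k$.
\end{Lemma}

\begin{proof}
Let $\xi\in Q_k$ with $d(\xi)>0$, and let $f$ be either $f_+$ or $f_-$. Since
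$\Sigma$ and $M_\xi$ are disjoint, $f-f(\cdot+\xi)$ has no zero in the slab
$\{R-1<y\le R\}$. Let $w$ be whichever of $f-f(\cdot+\xi)$ and its negative is
positive in that slab. Then $w$ is a bounded solution of \eqref{linear} in $P$,
and $w\to0$ uniformly as $y\to\infty$.

We claim that $w\ge0$ in $P$. Otherwise $m:=-\inf w>0$, and there are points
$(y_i,z_i)$ with $w(y_i,z_i)\to-m$, where the $y_i$ are bounded and greater
than $R$. Applying \eqref{harnack} to the solution $w+m\ge0$ gives the
contradiction
\[
m\le w(R,z_i)+m\le C\big(w(y_i,z_i)+m\big)\longrightarrow0 .
\]

Now let $X=(R,z)$. The point $X+k\xi$ lies in $\{y\ge T\}$. By \eqref{kappa}
and \eqref{harnack},
\begin{equation}\label{telescope}
\frac\kappa2\le f(X)-f(X+k\xi)\le\sum_{j=0}^{k-1}w(X+j\xi)
\le k\,C(n,k^2)\,w(X).
\end{equation}

It remains to turn this into a bound on distances. Let $p=(\pm(b-f(X)),X)$ be
the corresponding point of $M\cap\{y=R\}$, and let $q\in M_\xi$ satisfy
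$|p-q|<\min\{1,b\}$. Then $y(q)>R-1$. All four graphs lie in $\{|x|\ge b/2\}$,
so $p$ and $q$ are on the same side of $\{x=0\}$. Hence
$q=(\pm(b-f(X'+\xi)),X')$ for some $X'\in P$, with the same sign and the same
$f$. As $|Df|\le1$,
\[
w(X)\le|f(X)-f(X'+\xi)|+|X'-X|\le2|p-q| .
\]
Together with \eqref{telescope}, this shows that
\[
\dist\big(M\cap\{y=R\},M_\xi\big)\ge
\delta_k:=\min\Big\{1,\ b,\ \frac{\kappa}{4k\,C(n,k^2)}\Big\}.
\]
By the Distance Lemma, the left-hand side equals $d(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonvertical}]
Let $\xi_0=(T,0)$. By \eqref{kappa}, every point of $\Sigma$ has $y\ge1$ and
$|x|\le b-\kappa$, whereas every point of $M_{\xi_0}$ has $y<0$ or
$|x|\ge b-\kappa/2$. So $d(\xi_0)>0$. For $k>T$ the connected set $Q_k$
contains $\xi_0$. Lemma \ref{gap} and the continuity of $d$ then give
$d\ge\delta_k$ on all of $Q_k$. Hence $\Sigma\cap M_\xi=\varnothing$ whenever
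$t>0$. Since $R$ can be taken arbitrarily large,
\[
M\cap M_\xi=\varnothing\qquad\text{for all }\xi=(t,\zeta)\text{ with }t>0 .
\]
In other words, two points of $M$ with the same $x$ have the same $y$.

In particular $\pr(M)$ has empty interior, so the differential of
$\pr|_M:M\to\R^2$ has rank at most one at every point. Its kernel then has
dimension at least $n-1$, which means that all the $z$-directions are tangent
to $M$. As $M$ is complete and connected, $M=\Gamma\times\R^{n-1}$ for a
complete connected curve $\Gamma$ in the $(x,y)$-plane.

Parametrize $\Gamma$ by arc length, with $(x',y')=(\cos\omega,\sin\omega)$. The
translator equation becomes $\omega'=a\cos\omega$. If $\cos\omega$ vanished
somewhere, it would vanish identically and $x$ would be constant, which it is
not. So we can orient $\Gamma$ so that $|\omega|<\pi/2$, and then $\omega$
takes every value in $(-\pi/2,\pi/2)$. From $\omega'=ax'$ we get
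$\omega=a(x-x_0)$ for a constant $x_0$. Integrating $dy/dx=\tan\omega$, we find
that $\Gamma$ is the curve
\[
y=y_0-\frac1a\log\cos\big(a(x-x_0)\big),\qquad|x-x_0|<\frac{\pi}{2a}.
\]
Up to a translation, this is \eqref{grim}, because $a=\cos\theta$, $x=x_1$ and
$y=x_{n+1}\cos\theta-x_n\sin\theta$.
\end{proof}

\subsection{The case $\theta=\pi/2$}
Here Lemma \ref{wmp} is all that is needed, and the dimension plays no role.

\begin{Theorem}\label{vertical}
If $\mathcal C$ is vertical, then $M$ is a hyperplane parallel to $\ee_{n+1}$.
\end{Theorem}

\begin{proof}
Now $a=0$. By \eqref{basic}, $L(x^2+y^2)\ge2$, and $Lh=0$ for every affine
function $h$ of $(x,y)$.

For large $R$, the ray $\ell_j$ meets the circle $\{x^2+y^2=R^2\}$ at a single
point $q_j$. Let $U=M\cap\{x^2+y^2<R^2\}$. By Definition \ref{def}, each point
of $\pr(\partial U)$ is within $\sigma_R$ of $q_1$ or $q_2$, where
$\sigma_R\to0$ as $R\to\infty$. Let $h$ be the signed distance to a line
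through $q_1$ and $q_2$, so that $|h|\le\sigma_R$ on $\partial U$. Apply Lemma
\ref{wmp} to $\pm h+\epsilon(x^2+y^2)$ and let $\epsilon\to0$. This gives
$|h|\le\sigma_R$ on $U$.

Letting $R\to\infty$, we see that any three points of $\pr(M)$ lie in strips of
arbitrarily small width, and so they are collinear. Thus
$M\subset\ell\times\R^{n-1}$ for a line $\ell$. Being open and closed in this
hyperplane, $M$ equals it. The hyperplane is parallel to $\ee_{n+1}$ because
$\pr(v)=0$.
\end{proof}

Theorems \ref{nonvertical} and \ref{vertical} together prove Theorem
\ref{main}.

\end{document}
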